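# Self-similar expansion of an elongated Bose-Einstein condensate: Real space versus phase space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the free expansion of a three-dimensional Bose-Einstein condensate released from a cigar-shaped trap of anisotropy $\alpha$. Viedma and Modugno (arXiv:2004.03642) found numerically that effective scaling loses accuracy in this geometry at intermediate couplings. We prove that self-similarity is restored in phase space. If the scaling transformation is composed with one linear axial propagator, the infidelity with respect to the Gross-Pitaevskii evolution is at most $C\alpha^{-2}\ln^8\alpha$. The constant $C$ is independent of the repulsive coupling and of the expansion time, and the transformation itself can be chosen independent of the coupling. In contrast, the worst-case fidelities of the Castin-Dum and variational scaling solutions tend to zero as $\alpha\to\infty$. We also find a necessary and sufficient condition for the asymptotic validity of real-space scaling, and a closed formula for the time-of-flight image.

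## I. INTRODUCTION

Time-of-flight images of ultracold gases are usually interpreted through a scaling law: the cloud is assumed to keep its shape, and only its widths evolve. For a condensate obeying the Gross-Pitaevskii (GP) equation this holds without interactions, in the Thomas-Fermi (TF) approximation [1,2], and in isotropic two-dimensional traps [2,3]. Elsewhere one uses effective scaling equations, derived from a variational principle [4] or from averaged hydrodynamic equations [5,6].

Viedma and Modugno [7] tested this method numerically in three dimensions. They found fidelities above $98\%$ for a spherical trap, but a breakdown at intermediate couplings for anisotropic traps and waveguides. Effective scaling has since been applied to control protocols [8,9], and Marinica *et al.* [10] have proposed scaling equations for all interaction regimes, built on the exact ground state. These methods keep the profile fixed. Changes of shape have been followed by integrating the rescaled GP equation [11,12], and Ref. [12] interprets them as diffraction.

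Several ideas used below are known from approximate treatments. Radial scaling of elongated clouds appears in Refs. [13–15], and free axial flight in the quasi-one-dimensional regime in Refs. [16,17]. Ref. [18] represents the mean field as a lens in a ray-matrix formalism. To our knowledge, none of these descriptions has an error bound uniform in both coupling and time.

Here we give an approximation with such a bound. It adds one quadrature to the scaling equations, and it becomes exact for strongly elongated traps, uniformly from the ideal gas to the TF limit. We also determine exactly when no choice of real-space scaling parameters can succeed. All results are analytical.

Section II introduces the ansatz. Section III proves the error bound and derives the time-of-flight image. Section IV treats the breakdown of real-space scaling. Three auxiliary lemmas are proved in the appendices.

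## II. SCALING APPROACH

We set $\hbar=m=\omega_\perp=1$. The trap is $V=\frac12\sum_j\omega_j^2x_j^2$, with $\omega_x=\omega_y=1$ and $\omega_z=\epsilon=1/\alpha\le1/2$. Wave functions are normalized to one, $\|\cdot\|$ is the $L^2$ norm, and $g=4\pi Na/a_\perp\ge0$. The initial state $\phi_0$ minimizes

$$E[\phi]=\int\Big(\tfrac12|\nabla\phi|^2+V|\phi|^2+\tfrac g2|\phi|^4\Big).$$

It is unique, positive, smooth and log-concave [19]. By uniqueness it is even in each coordinate. With $p_j=-i\partial_j$, we define

$$n_0=\phi_0^2,\quad \rho=gn_0,\quad M=\rho(0)=\max\rho,\quad \sigma_j=\|x_j\phi_0\|,\quad \kappa_j=\|p_j\phi_0\|.$$

The central mean-field energy $M$ measures the interaction strength. If $\mu$ is the chemical potential, the operator $K=p^2/2+V+\rho-\mu$ satisfies $K\phi_0=0$. Since $\phi_0>0$, it also satisfies $K\ge0$. The virial theorem reads

$$\omega_j^2\sigma_j^2=\kappa_j^2+\tfrac12\int\rho n_0. \tag{1}$$

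After the release,

$$i\partial_t\psi=-\tfrac12\nabla^2\psi+g|\psi|^2\psi,\qquad\psi(0)=\phi_0. \tag{2}$$

The solution is global, smooth and rapidly decreasing in space [20].

*Effective scaling.* Let $\Lambda=\lambda_x\lambda_y\lambda_z$. We consider the equations

$$\ddot\lambda_j=\frac{A_j}{\lambda_j^3}+\frac{B_j}{\lambda_j\Lambda},\qquad A_j+B_j=\omega_j^2,\qquad 0\le A_j\le\frac{\kappa_j^2}{\sigma_j^2}, \tag{3}$$

with $\lambda_j(0)=1$, $\dot\lambda_j(0)=0$ and $A_x=A_y$. The subscript $\perp$ stands for $x$ or $y$. By Eq. (1), $B_j\ge0$.

The choice $A_j=0$ gives the Castin-Dum equations [1]. The choice $A_j=\kappa_j^2/\sigma_j^2$ gives the variational equations for the profile $\phi_0$. The usual real-space ansatz is $D_\lambda\phi_0$, where

$$(D_\lambda\phi)(x)=\Lambda^{-1/2}\phi(x_j/\lambda_j)\exp\Big(i\sum_j\frac{\dot\lambda_jx_j^2}{2\lambda_j}\Big).$$

*Scaled Gross-Pitaevskii equation.* Following Ref. [1], set $s=\int_0^tdt'/\Lambda$ and $\psi=e^{-i\mu s}D_\lambda\phi$. Equations (2) and (3) give exactly

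$$i\partial_s\phi=\Big(K+f+\sum_jb_jh_j\Big)\phi, \tag{4}$$

where

$$f=g|\phi|^2-\rho,\qquad h_j=\tfrac12(p_j^2+A_jx_j^2),\qquad b_j=\frac{\Lambda}{\lambda_j^2}-1.$$

*Phase-space scaling.* Real-space scaling neglects all the terms $b_jh_j$. We keep the axial one, and define

$$\Psi(t)=e^{-i\mu s}D_\lambda S(\theta)\phi_0,\qquad S(\theta)=e^{-i\theta h_z},\qquad \theta=\int_0^t\Big(\frac1{\lambda_z^2}-\frac1\Lambda\Big)dt'. \tag{5}$$

The operator $S$ is a Fresnel transform if $A_z=0$, and a fractional Fourier transform otherwise. The Wigner function of $\Psi$ is therefore that of $\phi_0$, transported by a linear canonical map. For $A_j=0$ this map does not depend on $g$.

*Basic estimates.* From now on, $C$ and $c$ are positive absolute constants that may change between occurrences. We write $X\asymp Y$ for $cY\le X\le CY$, and set

$$\ell=\ln\alpha,\qquad L=\ln(2+M/\epsilon),\qquad\eta=\frac{\epsilon^2L^4}{M+\epsilon}.$$

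The next two lemmas are proved in Appendices A and B.

**Lemma 1.** The $\lambda_j$ are increasing, and for $t>0$

$$1+\tfrac12t^2\le\lambda_\perp^2\le1+t^2,\qquad c(1+\epsilon^2t)\le\lambda_z\le\sqrt{1+\epsilon^2t^2},$$

$$0<b_j\le\frac{\epsilon^2t^2}{\omega_j^2\lambda_z},\qquad\frac{\dot b_j}{b_j}\le\frac2t+r(t),$$

where $r\ge0$ and $\int_0^\infty r\,dt\le1/3$. If all $A_j=0$, then also

$$\lambda_\perp^2=(1+t^2)[1+O(\epsilon^2)],\quad\dot\lambda_z=\epsilon^2[\arctan t+O(\epsilon^2\ell)],\quad\theta(\infty)=\frac2{\pi\epsilon^2}+O(\ell). \tag{6}$$

**Lemma 2.** Let $\Phi(\xi)=(\sigma_x\sigma_y\sigma_z)^{1/2}\phi_0(\sigma_j\xi_j)$. Then $\Phi(0)\ge c$, $\Phi(\xi)\le Ce^{-c|\xi|}$, and

$$\omega_j^2\sigma_j^2\asymp M+\omega_j,\quad\|p_j^2\phi_0\|\le\omega_j,\quad\sigma_j\kappa_j\le CL^2,\quad\|x_jp_j\phi_0\|\le CL^3.$$

Lemma 1 implies

$$\frac{ds}{dt}\le\frac{C}{(1+t^2)(1+\epsilon^2t)},\quad\int_{t=0}^{\infty}t\,ds\le C\ell,\quad b_\perp\le\epsilon t,\quad0\le\theta\le\min(t,C\epsilon^{-2}). \tag{7}$$

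Write $\langle\cdot\rangle_0$ for expectations in $\phi_0$. Since $A_j\sigma_j^2\le\kappa_j^2\le\omega_j$, the two lemmas give

$$\langle h_z\rangle_0\le C\eta,\qquad b_j\langle h_j\rangle_0\le\frac{C\eta t^2}{\lambda_z},\qquad\|p_j^2\phi_0\|+A_j\|x_j^2\phi_0\|\le C\omega_j. \tag{8}$$

Lemma 2 also relates $M$ to the coupling:

$$g=M/n_0(0)\asymp M(M+1)\sqrt{M+\epsilon}\,/\epsilon. \tag{9}$$

## III. EXPANSION IN FREE SPACE

**Theorem 1.** For every $\alpha\ge2$, every $g\ge0$, every choice of coefficients in Eq. (3), and all $t\ge0$,

$$\|\psi(t)-\Psi(t)\|\le C\,\frac{\ln^4\alpha}{\alpha}.$$

In particular, the fidelity $F=|\langle\Psi|\psi\rangle|$ satisfies $1-F\le C\alpha^{-2}\ln^8\alpha$.

A direct Gronwall estimate would grow exponentially with $M$. We avoid it by controlling the change $f$ of the mean field through an energy inequality, in the spirit of the pseudoconformal law [20].

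**Proof.** We must bound $\|\phi-S(\theta)\phi_0\|$.

*Step 1: energy.* Equation (4) is generated by the functional

$$H=E[\phi]-E[\phi_0]+\sum_jb_j\langle\phi|h_j\phi\rangle,$$

in which

$$E[\phi]-E[\phi_0]=\langle\phi|K\phi\rangle+\tfrac g2\big\||\phi|^2-n_0\big\|^2.$$

Every term is nonnegative, so Lemma 1 gives

$$\dot H=\sum_j\dot b_j\langle\phi|h_j\phi\rangle\le(2/t+r)H.$$

Since $H(0)=0$, the equality in this display shows that

$$\lim_{t\to0}H/t^2=\sum_j\langle h_j\rangle_0\lim_{t\to0}b_j/t^2\le C\eta.$$

Integrating the inequality for $H/t^2$, and using $\|f\|^2\le2gH$ and $\eta M\le\epsilon^2L^4$, we obtain

$$H\le C\eta t^2,\qquad\|f\|\,\|\phi_0\|_\infty\le\sqrt{2MH}\le C\epsilon L^2t. \tag{10}$$

*Step 2: the axial propagator.* For $\vartheta\ge0$, the inequality $|e^{-ix}-1|^2\le2x$ for $x\ge0$ gives

$$\|[S(\vartheta)-1]u\|^2\le2\vartheta\langle u|h_zu\rangle. \tag{11}$$

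We also need a pointwise bound. Let $\nu=\sqrt{A_z}$ and $\beta=\sin(\nu\vartheta)/\nu$, with $\beta=\vartheta$ if $\nu=0$. The kernel of $S(\vartheta)$ has modulus $(2\pi|\beta|)^{-1/2}$. Its phase is quadratic in the integration variable, with second derivative $\cos(\nu\vartheta)/\beta$. If $\beta=0$, $S$ is the identity or a reflection, up to a phase.

Suppose $\cos^2\nu\vartheta\ge1/2$. Since Fresnel integrals are bounded, $S$ maps the indicator of any interval to a function bounded by $C$. On each axial line, $\phi_0=\int_0^{\phi_0(0)}1_{\{\phi_0>a\}}\,da$ is a superposition of such indicators. Hence $|S\phi_0|\le C\|\phi_0\|_\infty$.

Otherwise, $|S\phi_0|\le C\sqrt\nu\int\phi_0\,dz\le C\sqrt\nu\,\sigma_z\|\phi_0\|_\infty$, and $\nu\sigma_z^2\le\kappa_z\sigma_z\le CL^2$. In both cases

$$\|S(\vartheta)\phi_0\|_\infty\le CL\|\phi_0\|_\infty. \tag{12}$$

*Step 3: times $t\le M$.* Equation (4) gives

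$$\tfrac12\frac d{ds}\|\phi-\phi_0\|^2=-\mathrm{Im}\langle\phi_0|f\phi\rangle-\sum_jb_j\,\mathrm{Im}\langle\phi_0|h_j\phi\rangle. \tag{13}$$

In the first term and in the transverse terms, the vector $\phi$ can be replaced by $\phi-\phi_0$. By Eqs. (7), (8) and (10), these terms are at most $C\epsilon L^2t\,\|\phi-\phi_0\|$. By Cauchy-Schwarz, the axial term is at most $(b_z\langle h_z\rangle_0H)^{1/2}\le C\eta t^2$.

Thus $X=\sup_{t\le M}\|\phi-\phi_0\|$ satisfies

$$X^2\le C\epsilon L^2\ell X+C\eta M,$$

so $X\le C\epsilon L^2\ell$. For these times Eq. (11) also gives

$$\|[S(\theta)-1]\phi_0\|\le C\sqrt{\eta M}\le C\epsilon L^2. \tag{14}$$

*Step 4: times $t\ge M$.* Set $\vartheta=\theta(t)-\theta(M)$, $S=S(\vartheta)$ and $\chi=S\phi_0$. Then $i\partial_s\chi=b_zh_z\chi$. The operator in Eq. (4) is self-adjoint, so

$$\frac d{ds}\|\phi-\chi\|\le\|K\chi\|+\|f\chi\|+b_\perp\|(h_x+h_y)\phi_0\|.$$

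By Eqs. (7), (8), (10) and (12), the last two terms are at most $C\epsilon L^3t$. For the first, $K\phi_0=0$ implies

$$K\chi=[K,S]\phi_0=[\rho,S]\phi_0+\tfrac12B_z[z^2,S]\phi_0.$$

Since $S^{-1}zS=z\cos\nu\vartheta+\beta p_z$, we have

$$S^{-1}z^2S-z^2=\beta^2(p_z^2-A_zz^2)+\beta\cos(\nu\vartheta)(zp_z+p_zz).$$

With $|\beta|\le\vartheta\le\min(t,C\epsilon^{-2})$, this gives

$$B_z\|[z^2,S]\phi_0\|\le C\epsilon^2(\epsilon\vartheta^2+L^3\vartheta)\le C\epsilon L^3t.$$

Next write $[\rho,S]\phi_0=\rho(S-1)\phi_0-(S-1)\rho\phi_0$. Because $|\partial_z(\rho\phi_0)|\le3M|\partial_z\phi_0|$, Eq. (11) gives

$$\|[\rho,S]\phi_0\|\le CM\sqrt{\eta t}.$$

The integral of this bound with respect to $s$, over $t\ge M$, is at most $C\sqrt{\eta M}$. This is why the evolution was split at $t=M$.

Step 3 bounds $\|\phi-\chi\|$ at $t=M$, and Eq. (14) bounds $\|\chi-S(\theta)\phi_0\|$. Integrating with Eq. (7), we find for all $t$

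$$\|\phi-S(\theta)\phi_0\|\le C\epsilon L^3\ell. \tag{15}$$

*Step 5: very large $M$.* The bound (15) still grows logarithmically with $M$. To remove this growth we use the following estimate, proved in Appendix C.

**Lemma 3.** If $M$ exceeds an absolute constant, then $|\langle\phi_0|f\phi\rangle|\le C[(1+t)L/\epsilon]^CM^{-c}$.

We integrate Eq. (13) up to an arbitrary time. For the first term we use Lemma 3 when $t\le T$, and Eq. (10) when $t>T$, where $T\ge1$. Each remaining term is at most $(b_j\langle h_j\rangle_0H)^{1/2}\le C\eta t^2\lambda_z^{-1/2}$, whose integral with respect to $s$ is at most $C\eta\epsilon^{-2}$. Together with Eq. (11), this yields

$$\|\phi-\phi_0\|^2+\|[S(\theta)-1]\phi_0\|^2\le C\Big(\frac{TL}\epsilon\Big)^CM^{-c}+\frac{CL^2}{\epsilon T}+\frac{CL^4}M.$$

Take $T$ to be a small fixed power of $M$. The right-hand side is then at most $C\alpha^CM^{-c}$. Hence there is an absolute $k_0\ge3$ such that the error is at most $C\epsilon$ for $M\ge\alpha^{k_0}$.

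For $M\le\alpha^{k_0}$ we have $L\le C\ell$, and Eq. (15) completes the proof. ∎

*Optimality.* The power of $\alpha$ cannot be improved for the choice $A_j=0$. At $g=0$ both $\psi$ and $\Psi$ are Gaussian. Their axial factors are proportional to $e^{ipz^2/2x}$ and $e^{iPz^2/2X}$, where, with $\lambda=\lambda_z$,

$$(x,p)=(1+i\epsilon t,\;i\epsilon),\qquad(X,P)=\big(\lambda(1+i\epsilon\theta),\;\dot\lambda(1+i\epsilon\theta)+i\epsilon/\lambda\big).$$

The axial overlap has modulus $(1+|\Delta|^2/4\epsilon^2)^{-1/4}$, where $\Delta=xP-pX$. One has $\Delta(0)=0$ and

$$\frac{d}{ds}\mathrm{Re}\,\Delta=\epsilon^2\big(\lambda^{-1}-\lambda+t\dot\lambda\big)-\epsilon^4\theta t/\lambda.$$

By Eq. (6), the first term is $O(\epsilon^4t)$ and integrates to $O(\epsilon^4\ell)$. For $t\le\epsilon^{-2}$ we have $\lambda\le C$ and $\theta\ge ct-C$. For small $\epsilon$, the second term therefore contributes at most $-c\epsilon^2$ by the time $t=\epsilon^{-2}$. At that time $1-F\ge c\alpha^{-2}$.

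*Time-of-flight image.* Theorem 1 gives a single formula for the asymptotic velocity distribution at every coupling.

**Corollary.** Define

$$\mathcal P(\mathbf k)=\frac1{2\pi}\left|\int dz\;e^{-ik_zz+i\pi\epsilon^2z^2/4}\,\phi_0(k_x,k_y,z)\right|^2. \tag{16}$$

For all $g\ge0$ and $\alpha\ge2$,

$$\limsup_{t\to\infty}\int\big|\,t^3|\psi(\mathbf kt,t)|^2-\mathcal P(\mathbf k)\big|\,d^3k\le C\alpha^{-1}\ln^4\alpha.$$

**Proof.** Take $A_j=0$, and set $v=\pi\epsilon^2/2$ and $\chi=S(1/v)\phi_0$. The Fresnel kernel gives $\mathcal P=v^{-1}|\chi(k_x,k_y,k_z/v)|^2$.

As $t\to\infty$, $t^3|\Psi(\mathbf kt,t)|^2$ converges in $L^1$ to the dilation of $|S(\theta(\infty))\phi_0|^2$ by the factors $\dot\lambda_j(\infty)$. By Eqs. (6) and (8), replacing $\theta(\infty)$ by $1/v$ costs $O(\epsilon\ell)$. Replacing the factors by $(1,1,v)$ costs at most

$$C\epsilon^2\ell\sum_j\|\partial_j(x_j|\chi|^2)\|_{L^1}\le C\epsilon^2\ell\sum_j(1+\|x_jp_j\chi\|)\le C\epsilon^2\ell(L^3+\epsilon^{-1}).$$

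This suffices for $M\le\alpha^{k_0}$. For larger $M$, Eq. (11) lets us replace $\chi$ by $\phi_0$ at a cost $O(\epsilon)$. We then use $\|\partial_j(x_jn_0)\|_{L^1}\le2$, which follows from $x_j\partial_jn_0\le0$. ∎

The expansion thus images the transverse position, and it Fourier transforms the axial wave function after a thin diverging lens.

## IV. REAL SPACE: BREAKDOWN OF SELF-SIMILARITY

We now ask whether better scaling equations could replace the factor $S$. Consider the group of all maps

$$(D\phi)(x)=(l_xl_yl_z)^{-1/2}e^{i\sum_j\beta_jx_j^2}\phi(x_j/l_j),\qquad l_j>0,\quad\beta_j\in\mathbb R.$$

The optimal fidelity $F_{\rm opt}(t)=\sup_D|\langle D\phi_0|\psi(t)\rangle|$ bounds that of every scaling of the ground state, whatever equations fix its parameters. This includes the approaches of Refs. [7–10].

**Theorem 2.** (a) Along any sequence $(\epsilon,g,t)$ with $\epsilon\to0$,

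$$F_{\rm opt}\to1\iff\min\{M/\epsilon,\;\mathcal D\}\to0,\qquad\mathcal D=\frac{\min(\epsilon^2t,1)}{M+\epsilon}.$$

(b) For both the Castin-Dum and the variational coefficients,

$$\inf_{g,t}|\langle D_\lambda\phi_0|\psi(t)\rangle|\to0\qquad\text{as }\alpha\to\infty.$$

Real-space self-similarity therefore fails precisely when $M$ lies between the scales $\hbar\omega_z$ and $\hbar\omega_\perp$, and $t$ has reached the diffraction time $m\sigma_z^2/\hbar$. For the coupling $\tilde g=g\alpha^{-1/6}$ of Ref. [7], Eq. (9) turns this window into $\alpha^{-2/3}\lesssim\tilde g\lesssim\alpha^{5/6}$.

**Proof.** We pass to subsequences freely.

*Limit profiles.* The densities $\Phi^2$ of Lemma 2 are unimodal on lines and have a common exponential envelope. They are thus tight and of uniformly bounded variation. We may therefore assume $\Phi\to\Phi_*$ in $L^2$, and hence in $L^3$.

Testing $K\ge0$ on the oscillator ground state gives $\mu\le1+\epsilon/2+M$. This has two consequences.

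(i) *If $M/\epsilon\to\infty$, then $\Phi_*$ has bounded support in $\xi_z$.* Indeed, $K\ge(\epsilon^2z^2-\epsilon-2M)/2$. Let $\zeta(z)$ rise linearly from $0$ to $1$ as $\epsilon^2z^2$ goes from $2(\epsilon+2M)$ to $8(\epsilon+2M)$. Then

$$M\int\zeta^2n_0\le\langle\zeta\phi_0|K\zeta\phi_0\rangle=\tfrac12\int\zeta'^2n_0\le C\epsilon^2/M.$$

So the mass in $|z|>C\sigma_z$ tends to zero.

(ii) *If $M\to0$, then $\Phi_*$ is a transverse Gaussian times a function $G(\xi_z)\ge0$.* This holds because the transverse oscillator energy lies between $1$ and $\mu\to1$. Project $K\phi_0=0$ on the transverse ground state, divide by $M+\epsilon$, and pass to the limit in distributions. The result is

$$-c_0G''+c_1\xi^2G+c_2G^3=c_3G, \tag{17}$$

with $c_1>0$, $c_0\asymp\lim\epsilon^2/(M+\epsilon)^2$ and $c_2\asymp\lim M/(M+\epsilon)$.

*Part (a).* Apply Theorem 1 with $A_j=0$, and set $d=\theta/\sigma_z^2$. By the group property,

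$$F_{\rm opt}=\sup_D|\langle D\Phi_*|e^{-idp_z^2/2}\Phi_*\rangle|+o(1).$$

Here $\lambda_z\asymp1+\epsilon^2t$ and $s\le C$, so $c\mathcal D-C\epsilon\le d\le C\mathcal D$.

If $\mathcal D\to0$, then $d\to0$ and $F_{\rm opt}\to1$. If $M/\epsilon\to0$, then $c_2=0$ and $G$ is Gaussian. Its free evolution is self-similar, so again $F_{\rm opt}\to1$.

Conversely, suppose that $M/\epsilon$ and $\mathcal D$ stay away from zero while $F_{\rm opt}\to1$. We may assume $1/d\to b<\infty$. Up to a phase and a map $D$, the propagator $e^{-idp_z^2/2}$ equals $\mathcal F_ze^{i\xi_z^2/2d}$, where $\mathcal F_z$ is the axial Fourier transform. Hence

$$\sup_D|\langle D\Phi_*|\mathcal F_z(e^{ib\xi_z^2/2}\Phi_*)\rangle|=1.$$

The supremum is attained. Indeed, $D\Phi_*$ tends weakly to zero if some $l_j$ tends to $0$ or $\infty$. By the Riemann-Lebesgue lemma, it also does so if the $l_j$ stay in a compact set and some $|\beta_j|\to\infty$. Thus, up to a phase,

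$$\mathcal F_z(e^{ib\xi_z^2/2}\Phi_*)=D\Phi_*\quad\text{for some }D. \tag{18}$$

If $M/\epsilon\to\infty$, this contradicts (i). A nonzero function and its Fourier transform cannot both have bounded support.

If $M/\epsilon$ has a finite positive limit, then $c_0,c_2>0$. Equation (17) gives $c_0G''\ge(c_1\xi^2-c_3)G$, so $G$ has Gaussian decay. By Eq. (18), $G$ extends to an entire function of order at most two, and Eq. (17) holds on $\mathbb C$.

Let $m(R)=\max_{|\xi|=R}|G|$. Cauchy's estimate for $G''$ gives $m(R)^3\le\mathrm{const}\cdot R^2m(R+1)$ for $R\ge1$. Since $G$ is not a polynomial, $m(R)/R^2\to\infty$. Hence $m(R+1)\ge m(R)^2$ for large $R$. This doubly exponential growth contradicts finite order.

*Part (b).* By Theorem 1, it suffices to find $g$ and $t$ with $\langle\phi_0|S(\theta)\phi_0\rangle\to0$. For the Castin-Dum choice take $g=0$ and $t=\epsilon^{-2}$. Then $d\to\infty$, and the Gaussian overlap vanishes.

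For the variational choice take $g=\epsilon^{-1/4}$, so that $M\asymp\sqrt\epsilon$. Then $\Omega=\kappa_z\sigma_z\to\infty$. Otherwise $G$ would belong to $H^1$ and solve Eq. (17) with $c_0=0$. Continuity would force $c_2G^2=(c_3-c_1\xi^2)_+$, but this $G$ is not in $H^1$.

The frequency $\nu=\kappa_z/\sigma_z$ satisfies $\epsilon\ge\nu\ge1/(2\sigma_z^2)\asymp\epsilon^{3/2}$. The time integral of the $B_z$ term in Eq. (3) is $O(\epsilon^2)=o(\nu)$. Hence $\lambda_z-\sqrt{1+\nu^2t^2}\to0$ uniformly for $t\le1/\nu$. At $t=1/\nu$ we obtain $\varphi=\nu\theta\to\pi/4$.

In the variable $\xi_z$,

$$S(\theta)=e^{-i\Omega\tan\varphi\,\xi_z^2/2}\;R_{\cos\varphi}\;e^{-i\tan\varphi\,p_z^2/2\Omega},$$

where $R_l$ is the unitary dilation by $l$. The last two factors converge strongly. The first oscillates ever faster, so the overlap tends to zero by the Riemann-Lebesgue lemma. ∎

## V. CONCLUSIONS

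For strongly elongated traps, the nonlinear expansion of the ground state is a linear canonical transformation. The infidelity is $O(\alpha^{-2}\ln^8\alpha)$ at every repulsive coupling and at every time. In this limit, the loss of self-similarity reported in Ref. [7] for prolate traps reduces to axial diffraction. Theorem 2 locates it and shows that no scaling equations can remove it, whereas Eq. (5) accounts for it with one additional quadrature.

These statements are asymptotic in $\alpha$. We have not evaluated the constants or optimized the logarithms, so they do not give a numerical error at a particular anisotropy such as $\alpha=10$. The proof needs $b_j\ge0$ and a small $b_\perp$, the latter reflecting two-dimensional scale invariance [3]. It does not cover oblate traps or waveguides.

## APPENDIX A: THE SCALING PARAMETERS

By Eq. (3), each $\lambda_j$ increases and each $\ddot\lambda_j$ decreases. Thus $m_z=(\lambda_z-1)/t^2$ decreases from $\epsilon^2/2\le1/8$. The quantity $\Gamma=\frac12d^2(\lambda_\perp^2)/dt^2$ satisfies

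$$\Gamma(0)=1,\qquad\dot\Gamma=-B_\perp\dot\lambda_z/(\lambda_\perp\lambda_z)^2\le0. \tag{A1}$$

Hence $m_\perp=(\lambda_\perp^2-1)/t^2$ is nonincreasing and starts at $1$.

As long as $\lambda_\perp^2\ge\lambda_z$, we have $\Gamma\ge1-\int_1^\infty\lambda^{-3}d\lambda=1/2$. Then $m_\perp\ge1/2$ and $m_\perp-m_z\ge3/8$. By continuity, these inequalities hold for all $t$.

Equation (3) now gives

$$\epsilon^2/(\lambda_\perp\lambda_z)^2\le\ddot\lambda_z\le\epsilon^2/\lambda_z^3.$$

The upper bound yields $\dot\lambda_z^2\le\epsilon^2(1-\lambda_z^{-2})$, and so $\lambda_z^2\le1+\epsilon^2t^2$. The lower bound yields $\dot\lambda_z\ge c\epsilon^2$ for $t\ge1$.

The claims about $b_j$ follow from

$$b_\perp=t^2m_z\le(\lambda_z^2-1)/\lambda_z,\qquad b_z=t^2(m_\perp-m_z)/\lambda_z,$$

with $r=-\frac83\dot m_z$.

Finally, let $A_j=0$. Then $\dot\lambda_z=\epsilon^2\int_0^t(\lambda_\perp\lambda_z)^{-2}dt'\le C\epsilon^2$, and Eq. (A1) gives $\Gamma=1+O(\epsilon^2)$. Moreover,

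$$\int\lambda_\perp^{-2}(1-\lambda_z^{-2})\,dt\le2\int(\lambda_z-1)\,ds\le C\epsilon^2\ell.$$

This proves the first two formulas in Eq. (6). The third follows from $s\le C$ and, with $v=\pi\epsilon^2/2$,

$$v\int_0^\infty\frac{dt}{\lambda_z^2}-1=\int_0^\infty\frac{v-\dot\lambda_z}{\lambda_z^2}\,dt=O(\epsilon^2\ell).\qquad∎$$

## APPENDIX B: THE GROUND STATE

*Widths.* A centered log-concave probability density on $\mathbb R^3$ with identity covariance is bounded by $Ce^{-c|\xi|}$ [21]. This applies to $n=\Phi^2$. A fixed ball then carries half of the mass, so $n(0)\ge\int n^2\ge c$. Consequently $\int\rho n_0\asymp M$.

Fix $j$ and put $q=-\partial_j\ln\phi_0$. Differentiating $K\phi_0=0$ gives

$$K(q\phi_0)+2\rho q\phi_0=\omega_j^2x_j\phi_0.$$

Pair this with $\gamma(q)\phi_0$, where $\gamma$ is odd, nondecreasing and Lipschitz. The identity $\langle u\phi_0|K(v\phi_0)\rangle=\frac12\int n_0\nabla u\cdot\nabla v$, for real $u$ and $v$, yields

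$$\tfrac12\int n_0\gamma'(q)|\nabla q|^2+2\int n_0\rho\,q\gamma(q)=\omega_j^2\int n_0x_j\gamma(q). \tag{B1}$$

For $\gamma(q)=q$ the right-hand side equals $\omega_j^2/2$, so $\int n_0|\nabla q|^2\le\omega_j^2$. Integration by parts then gives

$$\|p_j^2\phi_0\|^2+\tfrac13\int n_0q^4=\int n_0(\partial_jq)^2\le\omega_j^2. \tag{B2}$$

In particular $\kappa_j^2\le\omega_j$. Equation (1) and the uncertainty relation give $\omega_j\sigma_j^2\ge\kappa_j\sigma_j\ge1/2$. Using Eq. (1) again, $\omega_j^2\sigma_j^2\asymp M+\omega_j$.

*Kinetic energy.* The condensate edge is known to produce a logarithm in the kinetic energy [22]. We need an upper bound uniform in the anisotropy. For $M\le\omega_j$, the preceding estimates already give $\sigma_j\kappa_j\le C$.

For $M>\omega_j$, use the variables $\xi$ and set $Q=\sigma_jq=-\partial_{\xi_j}n/(2n)$. Then

$$\sigma_j^2\kappa_j^2=\int nQ^2=\int_0^\infty I(\tau)\,d\tau,\qquad I(\tau)=\int_{|Q|>\tau}n|Q|.$$

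In Eq. (B1), let $\gamma$ tend to $\mathrm{sgn}(Q)1_{\{|Q|>\tau\}}$ and drop the first term. Since $\omega_j^2\sigma_j^2\le CM$, for any $R\ge1$ we obtain

$$\int_{|Q|>\tau}n^2|Q|\le C\int_{|Q|>\tau}n|\xi_j|\le C\big(RI/\tau+e^{-cR}\big). \tag{B3}$$

Let $\xi'$ denote the other two coordinates. By log-concavity, $\{Q>\tau\}$ meets the line through $\xi'$ in a half-line. Let $\iota(\xi')$ be the value of $n$ at its endpoint, or zero if it is empty.

Integration along the lines shows that $I=\int\iota\,d\xi'$, and that the left-hand side of Eq. (B3) is $\frac12\int\iota^2d\xi'$. Cauchy-Schwarz on $|\xi'|\le R$ gives

$$I\le CR\big(RI/\tau+e^{-cR}\big)^{1/2}+Ce^{-cR}.$$

Hence $I\le CR^3/\tau+Ce^{-cR}$.

Use this bound for $1\le\tau\le e^L$, with $R$ a large fixed multiple of $L$. That range contributes at most $CL^4$. For $\tau<1$, the envelope gives $I\le C$. For $\tau>e^L$, use $I\le\tau^{-3}\int nQ^4$, where Eq. (B2) gives

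$$\int nQ^4\le3\omega_j^2\sigma_j^4\le Ce^{2L}.$$

Altogether $\sigma_j^2\kappa_j^2\le CL^4$. Finally, for every $M$,

$$\|x_jp_j\phi_0\|^2\le R^2\int nQ^2+\Big(\int_{|\xi_j|>R}n\xi_j^4\Big)^{1/2}\Big(\int nQ^4\Big)^{1/2}\le CL^6.\qquad∎$$

## APPENDIX C: VERY STRONG INTERACTIONS

To prove Lemma 3, we show that $f$ has little overlap with polynomials of low degree. Here $P$ denotes any factor bounded by $C[(1+t)L/\epsilon]^C$.

*Rescaling.* Define $\mu_T$ by $\int(\mu_T-V)_+=g$. By Eq. (9), $\delta=1/\mu_T\asymp1/M$. Set

$$y_j=\frac{\omega_jx_j}{\sqrt{2\mu_T}},\quad u=\sqrt{g\delta}\,\phi,\quad u_0=\sqrt{g\delta}\,\phi_0,\quad w=1-|y|^2,\quad c_j=\tfrac12(1+b_j)\omega_j^2.$$

Integrals and norms now refer to $y$. We write $w_\pm=\max(\pm w,0)$ and let $\mathcal B$ be the unit ball. Then $\int|u|^2=\int w_+=8\pi/15$, and $\langle\phi_0|f\phi\rangle$ is a fixed multiple of $\int fu_0u$.

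Up to a spatially constant phase, Eq. (4) becomes

$$i\partial_su=-\frac\delta2\sum_jc_j\partial_j^2u+\frac{|u|^2-w}\delta\,u+Wu,\qquad W=\sum_j\frac{b_jA_jy_j^2}{\delta\omega_j^2}.$$

Lemma 2 gives $A_j\le CL^4\omega_j^4\delta^2$, so $|\nabla W|\le P\delta|y|$.

*A priori bounds.* Let $e=\frac12(|u|^2-w_+)^2+w_-|u|^2$, and let $E_T$ be the TF energy. Then

$$E[\phi]-E_T=\frac{15}{8\pi}\int\Big(\frac\delta4\sum_j\omega_j^2|\partial_ju|^2+\frac e\delta\Big).$$

The trial function $\min(\sqrt{w_+},w_+/\sqrt\delta)$, normalized by a factor $1+O(\delta^2)$, shows that $E[\phi_0]-E_T\le C\delta L$. With Eq. (10), we obtain at all times up to $t$

$$\|\nabla u\|^2+\delta^{-2}\int e\le P,\qquad\|f\|\le P, \tag{C1}$$

where $f=(|u|^2-u_0^2)/\delta$.

Split the exterior of $\mathcal B$ at $|y|=1+\delta^{2/3}$. Use Cauchy-Schwarz and the quartic term of $e$ in the shell, and the term $w_-|u|^2$ beyond it. This gives $\int_{|y|>1}|u|^2\le P\delta^{4/3}$. With $J=\mathrm{Im}(\bar u\nabla u)$, it follows that

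$$\int_{|y|>1}(|f|+|J|)\le P\delta^{1/3}. \tag{C2}$$

*Acoustic equations.* The continuity equation is $\partial_sf=-\sum_jc_j\partial_jJ_j$. For a smooth vector field $X$ supported in $|y|\le2$, the momentum balance reads

$$\begin{aligned}\int X\cdot\partial_sJ={}&\frac1\delta\int\big[(|u|^2-w_+)\nabla\cdot(wX)+e\,\nabla\cdot X\big]-\int|u|^2X\cdot\nabla W\\&+\delta\sum_{j,k}c_j\int\big[\mathrm{Re}(\partial_j\bar u\,\partial_ku)\partial_jX_k-\tfrac14|u|^2\partial_j^2\partial_kX_k\big].\end{aligned}$$

At $s=0$ the left-hand side vanishes. Subtracting the identity at $s=0$ and using Eq. (C1), we find

$$\int X\cdot\partial_sJ=\int f\,\nabla\cdot(wX)+O(P\delta\|X\|_{C^3}). \tag{C3}$$

*Polynomial test functions.* Let $a_*$ be a polynomial of degree at most $k$, where $k\ge1$, with unit norm in $L^2(\mathcal B)$. Solve

$$\partial_sa=-\nabla\cdot(wX),\qquad\partial_sX_j=-c_j\partial_ja$$

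backwards from $(a,X)=(a_*,0)$ at time $t$. This is a finite-dimensional linear system, since it preserves $\deg a\le k$ and $\deg X\le k-1$.

The energy $\int_{\mathcal B}(|a|^2+w\sum_j|X_j|^2/c_j)$ changes only through the $c_j$. Since $|\partial_s\ln c_j|\le\partial_s\ln\Lambda$, it stays below $\Lambda(t)\le P$.

Markov's inequality states that $\sup_{\mathcal B}|\nabla p|\le k^2\sup_{\mathcal B}|p|$ for polynomials $p$ of degree at most $k$. It implies $\sup_{\mathcal B}|p|\le Ck^C\|\sqrt w\,p\|_{L^2(\mathcal B)}$. With Taylor's formula, it bounds the $C^3$ norms of $a$ and $X$ on $|y|\le1+k^{-2}$ by $Pk^C$.

Take a smooth cutoff $\zeta$ equal to one on $\mathcal B$ and supported in this larger ball, with $\|\zeta\|_{C^3}\le Ck^6$. In the $s$-derivative of $\int\zeta(fa+J\cdot X)$, the main terms cancel. What remains is the error in Eq. (C3), together with terms containing $\nabla\zeta$, which Eq. (C2) controls.

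Initially $f=J=0$, and $s\le C$. Integrating and using Eq. (C2) once more gives

$$\Big|\int_{\mathcal B}fa_*\Big|\le Pk^C\delta^{1/3}. \tag{C4}$$

*The overlap.* By Eq. (C1), $\|u\|_{L^4}\le P$ and

$$\|u_0-\sqrt{w_+}\|_{L^4}^4\le\|u_0^2-w_+\|^2\le P\delta^2.$$

Hölder's inequality therefore gives $\int fu_0u=\int_{\mathcal B}fY+O(P\delta^{1/2})$, where $Y=\sqrt w\,u$. Moreover,

$$\int_{\mathcal B}w|\nabla Y|^2\le2\int_{\mathcal B}\big(w^2|\nabla u|^2+|y|^2|u|^2\big)\le P.$$

The operator $-\frac12\nabla\cdot(w\nabla)$ on $\mathcal B$ has a complete orthogonal system of polynomial eigenfunctions, the Stringari modes [23]. They have degree $2n+l$ and eigenvalue $2n^2+2nl+3n+l\ge2n+l$. Hence $Y$ lies within $Pk^{-1/2}$, in $L^2(\mathcal B)$, of its projection on polynomials of degree at most $k$.

Equations (C1) and (C4) now give

$$\Big|\int fu_0u\Big|\le P\big(\delta^{1/2}+k^{-1/2}+k^C\delta^{1/3}\big).$$

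Choosing $k$ of the order of a small power of $1/\delta$ proves Lemma 3. ∎
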